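\documentclass[12pt]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ai}{a_{\rm i}}
\newcommand{\af}{a_{\rm f}}
\newcommand{\Wi}{W_{\rm irr}}
\newcommand{\Wm}{W_{\min}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cH}{{\cal H}}
\newcommand{\av}[2]{\langle #1 | #2 \rangle}

\begin{document}

\title{Convergent expansion of irreversible works and optimality of symmetric processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The mean work done on an overdamped Brownian particle is expanded in the velocity of the control parameters in such a way that the series converges at every driving speed. This improves the perturbative formula of [arXiv:2201.03693]. The result holds in any dimension for a class of potentials which includes all polynomials with positive definite leading part, and it needs no assumption on degeneracy or level crossing. The $n$-th term is at most $C(M\ell)^n/n!$, where $\ell$ is the length of the protocol and the constants do not depend on the operation time. A rearranged series has a factorially small relative error. We prove that the length of optimal protocols is bounded uniformly in the operation time, so that the truncated series determines the true minimum of the irreversible work to any relative accuracy. As an application, we show that the optimal protocol for a small deformation is unique at every operation time and therefore keeps the symmetries of the potential. The extra work of an asymmetric process then peaks at a finite time. For large deformations, an asymmetric process can outperform all symmetric ones by an arbitrarily large factor.
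\end{abstract}

\maketitle

\section{Introduction}

A Brownian particle in a deformable trap is the standard model for the energetics of small systems \cite{sekimoto,seifert}. A central problem is to calculate the mean work of a finite-time deformation and to minimize it. The optimum is known for harmonic traps \cite{schmiedl}, and it is given by optimal transport when the whole potential can be shaped freely \cite{aurell}. For anharmonic potentials with a few control parameters, one relies on numerical optimal control \cite{zhong} or on expansions.

The leading term for slow driving is given by the friction tensor \cite{sasa,sivak}. Higher orders and higher cumulants are studied in Refs.\ \cite{blaber,wadia,xu}. Such time-local series are justified asymptotically by adiabatic theorems \cite{avron}, but they can diverge even for a harmonic trap. Expansions with memory kernels are used for weak driving \cite{bonanca}. D'Ambrosia, Zhong and DeWeese recently constructed such kernels to all orders \cite{dambrosia}. They found that the truncations can predict arbitrarily negative irreversible work, which is a serious obstacle to optimization.

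Koide obtained an expansion with memory by using the instantaneous eigenfunctions of the Fokker-Planck operator, first in one dimension \cite{koide17} and then for degenerate spectra \cite{koide22}. In the latter work, a symmetric compression of a two-dimensional harmonic trap was found to cost less than an asymmetric one, with the largest difference at a critical operation time. That formula, however, contains inverse differences of eigenvalues, and levels must be relabeled at each crossing. It comes without a convergence proof or an error estimate, and it was applied only to harmonic potentials.

Here we construct an expansion which is free from these difficulties. There are three results.
\begin{enumerate}
\item The series converges factorially for every protocol of finite length, including those with jumps, uniformly in the operation time [Eqs.\ (\ref{eqn:wn}) and (\ref{eqn:main})].
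\item After a rearrangement, the error is factorially small relative to the irreversible work itself [Eq.\ (\ref{eqn:relative})]. The truncations yield the minimum over all measurable protocols with the same relative accuracy [Eq.\ (\ref{eqn:opt})].
\item For small deformations of a general potential, the optimal protocol is unique and symmetric at every operation time [Eq.\ (\ref{eqn:stability})], and a critical time exists [Eq.\ (\ref{eqn:peak})].
\end{enumerate}
Our construction is a variant of the classical method of frozen coefficients of Levi, Sobolevskii and Tanabe \cite{tanabe}. Parameter derivatives of the frozen evolution also appear in Ref.\ \cite{dambrosia}, where each kernel is evaluated at a single parameter value. We instead update the parameter in every factor, so that only first derivatives are needed. The closest work on symmetry is by Sawchuk and Sivak \cite{sawchuk}. They show for Markov processes on graphs that a protocol which is stationary among symmetric protocols remains stationary under symmetry-breaking variations. Our third result concerns global optimality.

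The plan is the following. Section \ref{sec:thermo} fixes the model and Sec.\ \ref{sec:est} lists the basic estimates. The Fokker-Planck equation is solved in Sec.\ \ref{sec:sol}, and the formulas for the mean work are derived in Sec.\ \ref{sec:work}. Sections \ref{sec:harm} and \ref{sec:sym} treat the harmonic potential and the role of symmetry. We conclude in Sec.\ \ref{sec:concl}.

\section{Thermodynamic quantities in Fokker-Planck equation} \label{sec:thermo}

We set the inverse temperature $\beta$ and the friction coefficient to one. The distribution of $x\in\mathbb{R}^D$ obeys
\begin{equation}
\partial_t\rho_t=\cL_{a_t}\rho_t ,\qquad
\cL_a f=\nabla\cdot(\nabla f+f\nabla V_a),\qquad
V_a=V_0+a\cdot X .
\end{equation}
The vector $a$ of finitely many control parameters lies in a compact convex set $K$. With $q=(1+|x|^2)^{1/2}$, we assume for some $p\ge2$ and $c_0>0$ that
\begin{equation}
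|\partial^\alpha V_0|+|\partial^\alpha X|\le C_\alpha q^{p-|\alpha|},\qquad
x\cdot\nabla V_a\ge c_0|x|^p-C \label{eqn:assume}
\end{equation}
for all multi-indices $\alpha$ and all $a\in K$. We also assume that no nontrivial linear combination of the components $X_j$ is constant. Any compact family of polynomials of degree $p$ with positive definite leading parts is covered, by taking the nonconstant coefficients as parameters. Multiple wells are allowed.

We write $\av{\varphi}{f}=\int\ud^Dx\,\varphi f$ and introduce
\begin{equation}
G_a=\nabla^2-\nabla V_a\cdot\nabla,\qquad
\cD_j f=\nabla\cdot(f\nabla X_j),\qquad
g_{jk}[f]=\av{\nabla X_j\cdot\nabla X_k}{f}.
\end{equation}
Thus $G_a$ is the adjoint of $\cL_a=\cL_0+a\cdot\cD$. The equilibrium state $\pi_a=e^{F(a)-V_a}$ satisfies $\partial_aF=\av{X}{\pi_a}$ and $\partial_a\pi_a=-\pi_a\delta X$, where $\delta X=X-\av{X}{\pi_a}$. An observable is a smooth function which, with all its derivatives, grows at most polynomially.

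A protocol is any measurable function $a_t\in K$ with $a_t=\ai$ for $t<0$ and $a_t=\af$ for $t>\tau$. We take $\rho_t=\pi_{\ai}$ for $t\le0$. The first law gives the mean work as \cite{sekimoto}
\begin{equation}
W=\av{V_{\af}}{\rho_\tau}-\av{V_{\ai}}{\rho_0}-\int_0^\tau\ud t\,\av{G_{a_t}V_{a_t}}{\rho_t}
=\af\cdot m_\tau-\ai\cdot m_0-\int_0^\tau\ud t\,a_t\cdot\dot m_t , \label{eqn:first}
\end{equation}
where $m_t=\av{X}{\rho_t}$. The value does not change if $\tau$ is replaced by a later time.

The length $\ell$ of a protocol is its total variation, including the jumps at both ends. The length between times $s$ and $t$ is $\ell(s,t)$, and $v\le\infty$ is the Lipschitz constant of the protocol. When $\ell<\infty$, we fill each jump with a straight segment traversed in zero time. Integrals over $\ud a$ are line integrals along this completed graph, and time ordering means the order along it. Then $W=\int\ud a_t\cdot m_t$.

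The irreversible work $\Wi=W-F(\af)+F(\ai)$ obeys the standard entropy balance \cite{seifert}: for $t\ge\tau$,
\begin{equation}
\Wi=\int_0^t\ud s\,I_s+\av{\ln(\rho_t/\pi_{\af})}{\rho_t},\qquad
I_s=\av{\,|\nabla\ln\rho_s+\nabla V_{a_s}|^2}{\rho_s}. \label{eqn:second}
\end{equation}
In particular $\int_0^\infty\ud t\,I_t\le\Wi$. For an observable $\varphi$, integration by parts and the Schwarz inequality give the known bound \cite{dechant}
\begin{equation}
|\partial_t\av{\varphi}{\rho_t}|^2=|\av{G_{a_t}\varphi}{\rho_t}|^2\le\av{\,|\nabla\varphi|^2}{\rho_t}\,I_t . \label{eqn:speed}
\end{equation}

Below, the positive constants $C$, $c$, $M$, $\Gamma$ and their indexed versions may depend on $V_0$, $X$ and $K$. They never depend on the protocol, its end points, $\tau$ or the order of the expansion.

\section{Estimates for time-dependent Fokker-Planck operator} \label{sec:est}

Instead of a moving basis, we use one Hilbert space for all $a$. Choose $0<\kappa<c_0/p$, put $w=\exp(\kappa q^p)$, and define $\cH$ and $\cH_+$ by the norms
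\begin{equation}
\|f\|^2=\int\ud^Dx\,wf^2,\qquad \|f\|_+^2=\|\nabla f\|^2+\|q^{p-1}f\|^2 .
\end{equation}
Let $\cH_-$ be the dual of $\cH_+$ with respect to the inner product of $\cH$. Integration by parts gives $\|\nabla\cdot J\|_-\le C\|J\|$ for any vector field $J$. Hence $\cL_a$ and $\cD$ are bounded from $\cH_+$ to $\cH_-$. Every observable satisfies $|\av{\varphi}{f}|\le C_\varphi\|f\|_-$, because $\varphi/w\in\cH_+$. Moreover, $\varphi\pi_a$ is bounded in $\cH_+$ by Eq.\ (\ref{eqn:assume}). We call $f$ neutral if $\av{1}{f}=0$.

For any measurable $a_t\in K$, the following properties hold.
\begin{enumerate}
\item There is $\Gamma>0$ such that the solution of $\partial_tf=\cL_{a_t}f+h$, with neutral $f_s$ and $h$, is continuous in $\cH$ and satisfies, for $0\le\mu\le\Gamma$,
\begin{equation}
\sup_{t\ge s}e^{2\mu t}\|f_t\|^2+\int_s^\infty\ud t\,e^{2\mu t}\|f_t\|_+^2
\le C\Big(e^{2\mu s}\|f_s\|^2+\int_s^\infty\ud t\,e^{2\mu t}\|h_t\|_-^2\Big). \label{eqn:energy}
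\end{equation}
\item The distribution satisfies $\|\rho_t\|\le C$, and the matrix $g$ satisfies $c\le g[\rho_t]\le C$.
\end{enumerate}
Both are proved in Appendix \ref{app:est}. They hold for every admissible $\kappa$, with constants that depend on $\kappa$. Powers of $q$ can therefore be absorbed by increasing $\kappa$ slightly.

\section{Convergent solution of time-dependent Fokker-Planck equation} \label{sec:sol}

Let $U(t,s)$ be the exact propagator. All operators in this section act on neutral elements of $\cH$. By Duhamel's formula,
\begin{equation}
e^{u\cL_b}-e^{u\cL_a}=(b-a)\cdot\cB_{b,a}(u),\qquad
\cB_{b,a}(u)=\int_0^u\ud r\,e^{(u-r)\cL_b}\,\cD\,e^{r\cL_a}.
\end{equation}
We abbreviate $\cB_a=\cB_{a,a}=\partial_ae^{u\cL_a}$. The function $\cB_{b,a}(u)f$ solves the equation with constant parameter $b$, zero initial value and the neutral source $\cD e^{u\cL_a}f$. Applying Eq.\ (\ref{eqn:energy}) first to $e^{u\cL_a}f$ and then to this solution, we find $M\ge1$ such that, for unit vectors $\xi$,
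\begin{equation}
\|U(s+u,s)\|,\quad\|e^{u\cL_a}\|,\quad\|\xi\cdot\cB_{b,a}(u)\|\ \le\ Me^{-\Gamma u}. \label{eqn:M}
\end{equation}
The same estimate shows that $\cB_{b,a}(u)$ is Lipschitz in $(b,a)$ and strongly continuous in $u$. Thus $\cB$ is bounded, although $\cD$ is not.

For a protocol of finite length, the propagator satisfies
\begin{equation}
U(t,s)=e^{(t-s)\cL_{a_s}}+\int_{s<r<t}\ud a_r\cdot\cB_{a_r}(t-r)\,U(r,s). \label{eqn:volterra}
\end{equation}
To see this, partition the graph between $s$ and $t$ by points $(t_j,a_j)$. Put $f_r=U(r,s)f$ and $\psi_j=e^{(t-t_j)\cL_{a_j}}f_{t_j}$. This is the state at time $t$ if the protocol is stopped at the $j$-th point. Its increment is
\begin{align}
\psi_{j+1}-\psi_j={}&(a_{j+1}-a_j)\cdot\cB_{a_{j+1},a_j}(t-t_{j+1})f_{t_{j+1}}\nonumber\\
&+e^{(t-t_{j+1})\cL_{a_j}}\big[f_{t_{j+1}}-e^{(t_{j+1}-t_j)\cL_{a_j}}f_{t_j}\big].
\end{align}
The first terms form a Riemann sum of the integral in Eq.\ (\ref{eqn:volterra}), whose integrand is continuous on the graph. The bracket is generated by the source $(a_r-a_j)\cdot\cD f_r$ on $[t_j,t_{j+1}]$. If $\ell_j$ is the length of the $j$-th piece, Eq.\ (\ref{eqn:energy}) and the Schwarz inequality bound the sum of the second terms by
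\begin{equation}
C\sum_j\ell_j\Big(\int_{t_j}^{t_{j+1}}\ud r\,\|f_r\|_+^2\Big)^{1/2}\le C\big(\ell\max_j\ell_j\big)^{1/2}\|f\| .
\end{equation}
This vanishes as the partition is refined, which proves Eq.\ (\ref{eqn:volterra}).

Iteration gives $U_0(t,s)=e^{(t-s)\cL_{a_s}}$ and
\begin{equation}
U_k(t,s)=\int_{s<t_1<\cdots<t_k<t}B_k\cdots B_1\,e^{(t_1-s)\cL_{a_s}},\qquad
B_j=\ud a_{t_j}\cdot\cB_{a_{t_j}}(t_{j+1}-t_j), \label{eqn:uk}
\end{equation}
with $t_{k+1}=t$. The remainder after $N$ iterations is $U_N$ with its last factor replaced by $U(t_1,s)$. The ordered integral of $|\ud a|^N$ equals $\ell(s,t)^N/N!$, so Eq.\ (\ref{eqn:M}) yields
\begin{equation}
\|U_N(t,s)\|,\quad\Big\|U(t,s)-\sum_{k<N}U_k(t,s)\Big\|\ \le\ M\frac{[M\ell(s,t)]^N}{N!}\,e^{-\Gamma(t-s)}. \label{eqn:rem}
\end{equation}

\subsection{Relation to eigenfunction expansion}

In terms of the foot and head states of Ref.\ \cite{koide22}, which are the right and left eigenfunctions of $\cL_a$ with eigenvalues $-\lambda_n$, we have
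\begin{equation}
\langle\overline n|\cB_a(u)|\underline m\rangle=\langle\overline n|\cD|\underline m\rangle\,
\frac{e^{-\lambda_mu}-e^{-\lambda_nu}}{\lambda_n-\lambda_m}.
\end{equation}
The singular factor $1/(\lambda_n-\lambda_m)$ of that theory is replaced by a divided difference, which equals $ue^{-\lambda_nu}$ at a degeneracy. Since Eq.\ (\ref{eqn:uk}) refers to no basis, it is unaffected by level crossings and by the normalization of the eigenfunctions.

\section{Formula for mean work} \label{sec:work}

Because $\cL_a\pi_a=0$, the difference $\rho_t-\pi_{a_t}$ is driven by the source $-\ud\pi_{a_t}$. Hence
\begin{equation}
\Wi=\int_{s<t}\langle\ud a_t\cdot X|U(t,s)|\pi_{a_s}\delta X\cdot\ud a_s\rangle . \label{eqn:exact}
\end{equation}
Inserting Eq.\ (\ref{eqn:uk}), we obtain $W=\sum_{n\ge1}W^{(n)}$, where $W^{(1)}=F(\af)-F(\ai)$ and
\begin{equation}
W^{(n)}=\int_{t_1<\cdots<t_n}\langle\ud a_{t_n}\cdot X|\,B_{n-1}\cdots B_2\,e^{(t_2-t_1)\cL_{a_{t_1}}}|\pi_{a_{t_1}}\delta X\cdot\ud a_{t_1}\rangle \label{eqn:wn}
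\end{equation}
for $n\ge2$. The integrands of this term and of the corresponding remainder are at most $CM^ne^{-\Gamma(t_n-t_1)}\prod_j|\ud a_{t_j}|$. We can either drop the exponential or use $|\ud a|\le v\,\ud t$ in the last $n-1$ integrals. This gives our first result: for every $n\ge2$ and every $\tau$,
\begin{equation}
\boxed{\ |W^{(n)}|,\quad\Big|W-\sum_{k<n}W^{(k)}\Big|\ \le\ C\min\Big\{\frac{(M\ell)^n}{n!},\ M\ell\Big(\frac{Mv}{\Gamma}\Big)^{n-1}\Big\}.\ } \label{eqn:main}
\end{equation}
The first bound proves convergence for all amplitudes and speeds. The second shows that $W^{(n)}=O(\tau^{1-n})$ for a Lipschitz protocol of fixed shape. For a protocol made of $k$ jumps alone, the series ends at $n=k+1$ because $\cB_a(0)=0$.

\subsection{Explicit constants for convex potentials}

Suppose in addition that the Hessian of $V_a$ is at least $\alpha>0$, and that $|\nabla(\xi\cdot X)|\le\gamma$ for unit vectors $\xi$. The gradient bound and the reverse local Poincar\'e inequality \cite{bgl} then give
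\begin{equation}
\|\nabla e^{uG_a}\varphi\|_\infty\le e^{-\alpha u}\|\nabla\varphi\|_\infty,\qquad
\|\nabla e^{uG_a}\varphi\|_\infty\le\sqrt{\frac{\alpha}{e^{2\alpha u}-1}}\,\|\varphi\|_\infty .
\end{equation}
The adjoint of $\xi\cdot\cB_a(u)$ is $-\int_0^u\ud r\,e^{rG_a}\nabla(\xi\cdot X)\cdot\nabla e^{(u-r)G_a}$. It multiplies Lipschitz constants by at most
\begin{equation}
\gamma\int_0^u\ud r\,e^{-\alpha(u-r)}\sqrt{\frac{\alpha}{e^{2\alpha r}-1}}
=\frac{\gamma}{\sqrt\alpha}\,e^{-\alpha u}\,{\rm arccosh}\,e^{\alpha u}\le\frac{\gamma}{\sqrt\alpha}.
\end{equation}
The integrand of Eq.\ (\ref{eqn:wn}) is an equilibrium covariance of two Lipschitz functions. By the Poincar\'e inequality, it is at most the product of their Lipschitz constants divided by $\alpha$. Restoring $\beta$, we obtain a bound which does not depend on the dimension,
\begin{equation}
\beta|W^{(n)}|\le\frac{1}{n!}\big(\gamma\ell\sqrt{\beta/\alpha}\big)^n\qquad(n\ge2). \label{eqn:explicit}
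\end{equation}

\subsection{Formula with small relative error}

We return to general potentials. An absolute error is not sufficient for optimization, because $\Wi$ can be arbitrarily small at fixed $\ell$. We therefore split the protocol into a running average and a residual,
\begin{equation}
\bar a_t=\int_{-\infty}^t\ud s\,e^{-(t-s)}a_s\in K,\qquad y_t=a_t-\bar a_t=\partial_t\bar a_t ,
\end{equation}
and write $\|y\|_2^2=\int_0^\infty\ud t\,|y_t|^2$.

Substitute $a=\bar a+y$ in Eq.\ (\ref{eqn:first}), integrate the term with $\bar a$ by parts, and send the upper limit to infinity. This gives $W=\int_0^\infty\ud t\,y\cdot(m-\dot m)$. Similarly, $F(\af)-F(\ai)=\int_0^\infty\ud t\,y\cdot\av{X}{\pi_{\bar a}}$. Let $f_t=\rho_t-\pi_{\bar a_t}$ and define
\begin{equation}
Y(a)=X-G_aX,\qquad\Phi(a)=\pi_a(\delta X+G_aX).
\end{equation}
Using $\av{G_aX}{\pi_{\bar a}}=-g[\pi_{\bar a}]y$ and $\cD\pi_a=\pi_aG_aX$, we find the exact equations
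\begin{align}
\Wi&=\int_0^\infty\ud t\,\big\{y\cdot g[\pi_{\bar a}]y+\av{y\cdot Y(a)}{f}\big\}, \label{eqn:wy}\\
\partial_tf&=\cL_af+y\cdot\Phi(\bar a),\qquad f_0=0. \label{eqn:fy}
\end{align}

Every measurable protocol satisfies
\begin{equation}
c_1\|y\|_2^2\le\Wi\le C_1\|y\|_2^2 . \label{eqn:two}
\end{equation}
The upper bound follows from Eqs.\ (\ref{eqn:energy}), (\ref{eqn:wy}) and (\ref{eqn:fy}). For the lower bound, we introduce $\hat a_t=g[\rho_t]^{-1}\av{G_0X}{\rho_t}$, which is the score-matching estimate \cite{hyvarinen} of the parameter. It equals $\ai$ for $t\le0$ and satisfies
\begin{equation}
\dot m_t=g[\rho_t](\hat a_t-a_t),\qquad|a_t-\hat a_t|+|\partial_t\hat a_t|\le C\sqrt{I_t}. \label{eqn:hat}
\end{equation}
The inequality comes from property 2 and from Eq.\ (\ref{eqn:speed}) applied to $X$, $G_0X$ and $\nabla X_j\cdot\nabla X_k$. Now
\begin{equation}
y_t=(a-\hat a)_t-\int_0^t\ud s\,e^{-(t-s)}(a-\hat a)_s+\int_0^t\ud s\,e^{-(t-s)}\partial_s\hat a_s .
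\end{equation}
Young's inequality gives $\|y\|_2^2\le C\int\ud t\,I_t\le C\Wi$, as required.

We define the $N$-th approximation of the irreversible work by
\begin{equation}
W_{[N]}=\int_0^\infty\ud t\,y\cdot g[\pi_{\bar a}]y
+\sum_{k<N}\int_0^\infty\ud t\int_0^t\ud s\,\langle y_t\cdot Y(a_t)|U_k(t,s)|y_s\cdot\Phi(\bar a_s)\rangle .
\end{equation}
Its error is a double integral of $y_t$ and $y_s$ with a kernel bounded by Eq.\ (\ref{eqn:rem}). We insert $\ell(s,t)\le\ell$ or $\ell(s,t)\le v(t-s)$, apply Young's inequality, and use Eq.\ (\ref{eqn:two}). This is our second result,
\begin{equation}
\boxed{\ |\Wi-W_{[N]}|\le C_2\min\Big\{\frac{(M\ell)^N}{N!},\ \Big(\frac{Mv}{\Gamma}\Big)^N\Big\}\,\Wi .\ } \label{eqn:relative}
\end{equation}
In particular, once $N$ exceeds a threshold depending on $\ell$ but not on $\tau$, the approximation cannot be negative.

\subsection{Optimization}

Let $\Wm$ be the infimum of $\Wi$ over all measurable protocols with given $\ai$, $\af$ and $\tau$, and put $\epsilon=|\af-\ai|$. For the linear ramp, Young's inequality gives $\|y\|_2^2\le\epsilon^2\min(1/\tau,1/2)$. Hence
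\begin{equation}
\Wm\le\frac{C\epsilon^2}{1+\tau}. \label{eqn:wmin}
\end{equation}
In Appendix \ref{app:opt} we prove that the infimum is attained, and that every minimizer has length at most a constant $\ell_*$ independent of $\tau$. Protocols which agree almost everywhere are identified.

Let $\delta_N=C_2(M\ell_*)^N/N!$, and take $N$ so large that $\delta_N<1$. By Eq.\ (\ref{eqn:relative}), $W_{[N]}\ge(1-\delta_N)\Wm$ whenever $\ell\le\ell_*$, while $W_{[N]}\le(1+\delta_N)\Wm$ for a minimizer. Therefore, for all $\tau$,
\begin{equation}
\Big|\inf_{\ell\le\ell_*}W_{[N]}-\Wm\Big|\le\delta_N\Wm . \label{eqn:opt}
\end{equation}
Moreover, a protocol with $\ell\le\ell_*$ which minimizes $W_{[N]}$ within a factor $1+\eta$ dissipates at most $(1+\eta)(1+\delta_N)/(1-\delta_N)$ times the global minimum.

\section{Application (I): harmonic potential} \label{sec:harm}

The directions of the trap considered in Ref.\ \cite{koide22} decouple, so it suffices to take $V_a=aX$ with $X=x^2/2$. On neutral functions,
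\begin{equation}
\langle X|e^{u\cL_a}=e^{-2au}\langle X|,\qquad\langle X|\cB_a(u)=-2ue^{-2au}\langle X| .
\end{equation}
Equation (\ref{eqn:volterra}) is then solved by $\langle X|U(t,s)=e^{-2\int_s^t\ud r\,a_r}\langle X|$. Since $\av{X}{\pi_a\delta X}=1/(2a^2)$, the series sums to
\begin{equation}
\Wi=\int_{s<t}\ud a_t\,\ud a_s\,\frac{1}{2a_s^2}\,e^{-2\int_s^t\ud r\,a_r}.
\end{equation}
Adding the two directions reproduces both the symmetric and the asymmetric work of Ref.\ \cite{koide22} without a classification of levels.

This example shows that the factorial rate of our series is sharp. Let $a$ increase linearly from $1$ to $2$ in the time $\tau=n$. The integrand of $W^{(n)}$ has a fixed sign, and its modulus is at least $2^{n-5}e^{-4\tau}\tau^{-n}\prod_{j=2}^{n-1}(t_{j+1}-t_j)$. The ordered integral of the product is $\tau^{2n-2}/(2n-2)!$. Thus
\begin{equation}
|W^{(n)}|\ge\frac{2^{n-5}e^{-4n}n^{n-2}}{(2n-2)!}\ge\frac{c^n}{n!}.
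\end{equation}
For comparison, the time-local solution of $\dot m=1-2am$ for a linear ramp is $m=\sum_{k\ge0}(2k-1)!!\,\dot a^k/(2^{k+1}a^{2k+1})$, which diverges at every nonzero speed.

\section{Application (II): symmetric and asymmetric processes} \label{sec:sym}

\subsection{Uniqueness of optimized process}

Our third result is the following. There is $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$ and every $\tau$, any minimizer $a^*$ and any protocol $b$ satisfy
\begin{equation}
\boxed{\ W[b]-W[a^*]\ge\frac{c}{(1+\tau)^2}\int_0^\tau\ud t\,|b_t-a^*_t|^2 .\ } \label{eqn:stability}
\end{equation}
To prove it, we show that $\Wi$ is strongly convex on the set ${\cal S}$ of protocols with $\|y\|_2^2\le4\Wm/c_1$. This set is convex and contains all minimizers.

Put $\tau_+=1+\tau$ and assume $\epsilon\le1$. Since $y$ decays as $e^{-t}$ after $\tau$, we have $\int\ud t\,|y|\le2\sqrt{\tau_+}\|y\|_2$. Consider a segment in ${\cal S}$ and denote the derivative along it by a prime. We normalize it so that $\zeta=y'$ has $\|\zeta\|_2=1$. The last inequality also holds for $\zeta$, so Eq.\ (\ref{eqn:wmin}) gives
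\begin{equation}
\|y\|_2\le C\epsilon/\sqrt{\tau_+},\qquad\sup_t|\bar a-\ai|\le C\epsilon,\qquad\sup_t|\bar a'|\le2\sqrt{\tau_+}. \label{eqn:sizes}
\end{equation}

We write $f=O(\theta)$ if $\sup_t\|f\|^2+\int\ud t\,\|f\|_+^2\le C_\kappa\theta^2$ for every admissible $\kappa$. The quantity $\|\cD f\|_-\le C\|q^{p-1}f\|$ is controlled both by $\|f\|_+$ and by $\|f\|$ with a larger $\kappa$. Hence, by Eq.\ (\ref{eqn:energy}), if $f=O(\theta)$, a source $(b_1+b_2)\cdot\cD f$ generates a solution which is $O((\sup|b_1|+\|b_2\|_2)\theta)$.

Equation (\ref{eqn:fy}) is an invertible linear problem which depends smoothly on the point of the segment. Differentiation gives
\begin{align}
\partial_tf'&=\cL_af'+(\bar a'+\zeta)\cdot\cD f+\zeta\cdot\Phi+y\cdot\Phi',\\
\partial_tf''&=\cL_af''+2(\bar a'+\zeta)\cdot\cD f'+2\zeta\cdot\Phi'+y\cdot\Phi'',
\end{align}
where $\Phi=\Phi(\bar a)$. Let $\tilde f$ solve $\partial_t\tilde f=\cL_{\ai}\tilde f+\zeta\cdot\Phi(\ai)$ with $\tilde f_0=0$. The rule above and Eq.\ (\ref{eqn:sizes}) yield, in turn,
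\begin{equation}
f=O(\epsilon/\sqrt{\tau_+}),\qquad\tilde f=O(1),\qquad f'-\tilde f=O(\epsilon),\qquad f''=O(\sqrt{\tau_+}).
\end{equation}
In the third estimate we used $\cL_a-\cL_{\ai}=(\bar a-\ai+y)\cdot\cD$. Since $\rho=\pi_{\bar a}+f$, the norms of $\rho-\pi_{\ai}$, $\rho'$ and $\rho''$ are at most $C\epsilon$, $C\sqrt{\tau_+}$ and $C\tau_+$ at all times.

The integrand of Eq.\ (\ref{eqn:wy}) equals $y\cdot g[\rho]y+y\cdot\av{Y}{f}$, where now $Y=Y(\bar a)$ and $Y''=0$. Therefore
\begin{align}
\Wi''={}&2\int\ud t\,\big\{\zeta\cdot g[\rho]\zeta+\zeta\cdot\av{Y}{f'}\big\}
+\int\ud t\,\big\{4\zeta\cdot g[\rho']y+y\cdot g[\rho'']y\big\}\nonumber\\
&+\int\ud t\,\big\{2\zeta\cdot\av{Y'}{f}+2y\cdot\av{Y'}{f'}+y\cdot\av{Y}{f''}\big\}.
\end{align}
The powers of $\tau_+$ cancel in every term of the last two integrals, so these are at most $C\epsilon$ in modulus. It follows that $|\Wi''-2Q|\le C\epsilon$, where
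\begin{equation}
Q=\int\ud t\,\big\{\zeta\cdot g[\pi_{\ai}]\zeta+\zeta\cdot\av{Y(\ai)}{\tilde f}\big\}.
\end{equation}

The operator $A=-G_{\ai}$ is self-adjoint and non-negative in $L^2(\pi_{\ai})$. Let $Z_\omega$ be the Fourier transform in time of $\zeta\cdot\delta X$. Parseval's identity gives
\begin{equation}
Q=\int\frac{\ud\omega}{2\pi}\Big(Z_\omega,\Big[A+{\rm Re}\,\frac{1-A^2}{A+i\omega}\Big]Z_\omega\Big)
=\int\frac{\ud\omega}{2\pi}\Big(Z_\omega,\frac{A(1+\omega^2)}{A^2+\omega^2}Z_\omega\Big).
\end{equation}
The last operator is at least $A/(1+A^2)$. For $Z=\xi\cdot\delta X$ with a complex vector $\xi$, the Schwarz inequality and property 2 give
\begin{equation}
\Big(Z,\frac{A}{1+A^2}Z\Big)\ge\frac{(Z,AZ)^2}{(Z,A(1+A^2)Z)}\ge c|\xi|^2 .
\end{equation}
Thus $Q\ge c$, and $\Wi''\ge c$ when $\epsilon_0$ is small.

The first derivative at $a^*$ in the direction of $b$ is non-negative. Hence $W[b]-W[a^*]\ge c\|y_b-y_*\|_2^2$ for $b\in{\cal S}$, where $y_b$ and $y_*$ are the two residuals. For $b\notin{\cal S}$, Eq.\ (\ref{eqn:two}) gives $\|y_*\|_2\le\|y_b\|_2/2$ and $W[b]-W[a^*]\ge\frac34c_1\|y_b\|_2^2$, so the same inequality holds. Finally, $(b-a^*)_t=(y_b-y_*)_t+\int_0^t\ud s\,(y_b-y_*)_s$ has norm at most $\tau_+\|y_b-y_*\|_2$ in $L^2(0,\tau)$. This proves Eq.\ (\ref{eqn:stability}), and in particular the minimizer is unique.

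Suppose that $V_{\sigma a}(Rx)=V_a(x)$, where $R$ is orthogonal and $\sigma$ is a linear map which preserves $K$ and fixes both end points. Then $\sigma a^*$ is also a minimizer, so $\sigma a^*_t=a^*_t$. The optimized process is therefore symmetric, and every asymmetric process costs strictly more.

\subsection{Critical time}

Consider $V_a=V_0(x_1,x_2)+(a^{(1)}x_1^2+a^{(2)}x_2^2)/2$, where $V_0$ is invariant under $x_1\leftrightarrow x_2$ and $K$ is a square $[a_-,a_+]^2$. Both parameters increase from $a_0$ to $a_0+\Delta$, with $\sqrt2\Delta\le\epsilon_0$. The asymmetric process follows the path of Ref.\ \cite{koide22}: first $a^{(1)}$ and then $a^{(2)}$ is raised, each during the time $\tau/2$. We take the speed to be constant. Then, for all $\tau$,
\begin{equation}
\frac{c\,\Delta^2\tau}{(1+\tau)^2}\le W_{\rm asym}-W[a^*]\le\frac{C\Delta^2\tau}{(1+\tau)^2}. \label{eqn:peak}
\end{equation}

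The lower bound follows from Eq.\ (\ref{eqn:stability}), because $a^*$ lies on the diagonal, while the asymmetric process has $a^{(1)}-a^{(2)}=2\Delta\min(t,\tau-t)/\tau$. For $\tau\ge1$, the upper bound follows from Eq.\ (\ref{eqn:two}). For $\tau\le1$, we use Eqs.\ (\ref{eqn:first}) and (\ref{eqn:hat}) to write
\begin{equation}
W=(\af-\ai)\cdot m_0+\int_0^\tau\ud t\,(a-\af)\cdot g[\rho](a-\hat a).
\end{equation}
Both processes have $|\hat a_t-\ai|\le C\sqrt{\tau\Wi}\le C\Delta$ for $t\le\tau$. The integrand is thus at most $C\Delta^2$ for the asymmetric process. Completing the square shows that it is at least $-C\Delta^2$ for $a^*$. This proves Eq.\ (\ref{eqn:peak}).

The difference vanishes for sudden and for quasi-static driving, and its maximum lies in a compact interval of positive times which does not depend on $\Delta$. For small deformations, the critical time found in Ref.\ \cite{koide22} is therefore a property of general potentials, with the true optimum as the reference.

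\subsection{Large deformation}

The restriction to small deformations cannot be removed. Take $V_a=x^4+a^{(1)}x^2-a^{(2)}x$ and $K=[-1,1]^2$, with end points $(1,0)$ and $(-1,0)$. The reflection-symmetric protocols are those with $a^{(2)}=0$. We restore $\beta$, fix $\tau>2$ and let $\beta\to\infty$. Then $F(\af)-F(\ai)\to-1/4$.

Every symmetric protocol satisfies $\partial_t\av{x^2}{\rho}\le4\av{x^2}{\rho}+2/\beta$. Hence, for small $\delta>0$, the set $E=\{|x|<\delta\}$ has $\rho_\tau(E)\to1$ uniformly, whereas $\pi_{\af}(E)\le e^{-\beta(1/4-\delta^2-o(1))}$. The relative entropy in Eq.\ (\ref{eqn:second}) is at least $-\rho_\tau(E)\ln\pi_{\af}(E)-\ln2$. The smallest $\Wi$ among symmetric protocols is therefore asymptotically at least $1/4$.

Now put $x_t=t/(\sqrt2\tau)$, $a^{(1)}_t=-1$ and $a^{(2)}_t=\dot x_t+4x_t^3-2x_t$ for $0<t<\tau$. This protocol stays in $K$, and its noiseless trajectory is $x_t$. In the small-noise limit, the work tends to $V_{\af}(x_\tau)+\int_0^\tau\ud t\,\dot x_t^2=-1/4+1/(2\tau)$, so that $\Wi\to1/(2\tau)$. It thus outperforms every symmetric protocol by a factor which is asymptotically at least $\tau/2$. Related finite-time transitions, caused by a terminal cost, are studied in Ref.\ \cite{meibohm}.

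\section{Concluding remarks} \label{sec:concl}

We obtained an expansion of the mean work which converges factorially for all protocols of finite length, uniformly in the operation time and regardless of degeneracy. Its rearranged form controls the relative error. Since optimal protocols have bounded length, a single truncation order gives the minimum irreversible work to a prescribed relative accuracy from sudden to quasi-static driving. We also showed that symmetric processes are globally optimal for small deformations, and that this can fail for large ones.

Several limitations remain. Apart from Eq.\ (\ref{eqn:explicit}), the constants were not evaluated, and they are expected to deteriorate when barriers are high. The terms require the frozen evolution $e^{u\cL_a}$, just as those of Ref.\ \cite{koide22} require its eigenfunctions. Our series differs term by term from the one in that reference. It does not terminate for a smoothly driven harmonic trap, and we have not decided whether the original series converges in general. Inertia is not covered, because the proof of Eq.\ (\ref{eqn:energy}) uses diffusion in every variable.

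\appendix

\section{Derivation of basic estimates} \label{app:est}

With $S=\ln w$, integration by parts gives
\begin{equation}
(\cL_af,f)_{\cH}=-\|\nabla f\|^2-\frac12\int\ud^Dx\,wf^2\big[\nabla V_a\cdot\nabla S-|\nabla S|^2-\nabla^2(V_a+S)\big].
\end{equation}
By Eq.\ (\ref{eqn:assume}) and $\kappa p<c_0$, the bracket exceeds $cq^{2p-2}$ outside a fixed ball. Inside the ball we use the interpolation inequality $\int f^2\le\eta\int|\nabla f|^2+C_\eta(\int|f|)^2$ with small $\eta$. Then
\begin{equation}
(\cL_af,f)_{\cH}\le-c\|f\|_+^2+C\|f\|_{L^1}^2,\qquad\|f\|_{L^1}\le C\|f\|. \label{eqn:garding}
\end{equation}
Under this inequality, Lions' theorem \cite{lions} applies on every finite time interval. For initial data in $\cH$ and a source in $L^2(\cH_-)$, it provides a unique solution in $L^2(\cH_+)\cap C(\cH)$, which obeys the energy identity.

Without a source, the Fokker-Planck evolution preserves positivity and mass, and hence does not increase $\|f\|_{L^1}$. Equation (\ref{eqn:garding}) then implies
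\begin{equation}
\|f_t\|\le e^{-c(t-s)}\|f_s\|+C_3\|f_s\|_{L^1}. \label{eqn:lyap}
\end{equation}

Next, suppose that $f_s\ge0$ and $\|f_s\|\le\Lambda\|f_s\|_{L^1}$. By Eq.\ (\ref{eqn:lyap}) and the Schwarz inequality, half of the mass at time $s+1/2$ lies in a ball whose radius depends only on $\Lambda$. The parabolic Harnack inequality \cite{aronson} states that $\sup_{|x|\le R}f_{s+1/2}\le C_R\inf_{|x|\le R}f_{s+1}$. Its constant depends on the drift only through a local bound, which is uniform here. Consequently, for every $R$,
\begin{equation}
f_{s+1}(x)\ge\theta(\Lambda,R)\,\|f_s\|_{L^1}\qquad(|x|\le R) \label{eqn:minor}
\end{equation}
with $\theta(\Lambda,R)>0$.

Equation (\ref{eqn:lyap}) bounds $\|\rho_t\|$, and Eq.\ (\ref{eqn:minor}) bounds $\rho_t$ from below on each ball. Since no combination of the $X_j$ is constant, the matrix $\int_{|x|\le R}\ud^Dx\,\nabla X_j\cdot\nabla X_k$ is positive definite for large $R$. This proves property 2.

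For property 1 we follow the proof of Harris' theorem in Ref.\ \cite{hairer}. Let $f_s$ be neutral and put $\Lambda=2C_3/(1-e^{-c})$. If $\|f_s\|>\Lambda\|f_s\|_{L^1}$, Eq.\ (\ref{eqn:lyap}) reduces $\|f\|$ by the factor $(1+e^{-c})/2$ in unit time. Otherwise, Eq.\ (\ref{eqn:minor}) applies with $2\Lambda$ to the positive and negative parts of $f_s$. Their evolutions overlap on the unit ball, so $\|f\|_{L^1}$ is reduced by a fixed factor $1-\theta_1<1$. In both cases the equivalent norm $\|f\|_{L^1}+\theta_1\|f\|/(2C_3)$ contracts by a fixed factor. Hence $\|U(t,s)\|\le Ce^{-2\Gamma(t-s)}$ on neutral functions, for some $\Gamma>0$.

With a source, $f_{s+n+1}-U(s+n+1,s+n)f_{s+n}$ is neutral. By the energy identity, it is bounded by the $L^2(\cH_-)$ norm of $h$ on that unit interval. Young's inequality for sequences then bounds $\sum_ne^{2\mu(s+n)}\|f_{s+n}\|^2$ by the right-hand side of Eq.\ (\ref{eqn:energy}). Using the energy identity again on each unit interval and summing, we obtain Eq.\ (\ref{eqn:energy}).

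\section{Length of optimized protocols} \label{app:opt}

We first check existence by the direct method. A minimizing sequence has a subsequence which converges weakly in $L^2(0,\tau)$ to a protocol, with distributions converging weakly in $L^2(\cH_+)$. Averages of observables are uniformly Lipschitz in time, so they converge uniformly. The limit therefore solves the Fokker-Planck equation of the limiting protocol. The integrand $-\av{G_aV_a}{\rho}$ of Eq.\ (\ref{eqn:first}) is $a\cdot g[\rho]a$ plus an affine function of $a$, and its coefficients are such averages. By convexity, the limit is a minimizer.

Let $a$ be any minimizer. We use the costate of Pontryagin's principle, as in Ref.\ \cite{zhong}, but subtract $V_{\bar a}$ to make it small. Let $\phi$, with $\phi/w\in L^2(0,\tau;\cH_+)$, solve the adjoint problem
\begin{equation}
-\partial_t\phi=G_a\phi+y\cdot Y(a),\qquad\phi_\tau=(\af-\bar a_\tau)\cdot X .
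\end{equation}
If $\partial_t\psi=\cL_a\psi+\nabla\cdot J$ and $\psi_0=0$, then
\begin{equation}
-\int_0^\tau\ud t\int\ud^Dx\,J\cdot\nabla\phi=\av{\phi_\tau}{\psi_\tau}+\int_0^\tau\ud t\,\av{y\cdot Y(a)}{\psi}.
\end{equation}
Since $|\af-\bar a_\tau|^2=2\int_\tau^\infty\ud t\,|y|^2$, Eq.\ (\ref{eqn:energy}) bounds the right-hand side by $C\|y\|_2(\int\ud t\,\|J\|^2)^{1/2}$. As $J$ is arbitrary,
\begin{equation}
\int_0^\tau\ud t\,\|w^{-1}\nabla\phi\|^2\le C\|y\|_2^2 . \label{eqn:costate}
\end{equation}

The function $P=V_{\bar a}+\phi$ satisfies $\partial_tP+G_aP=G_aV_a$ and $P_\tau=V_{\af}$. Let $b=a+\eta$ be another protocol, with distribution $\rho^b$. Integrating $\partial_t\av{P}{\rho^b}$ and using Eq.\ (\ref{eqn:first}), we find
\begin{align}
W[b]-W[a]&=\int_0^\tau\ud t\,\av{G_b(P-V_b)-G_a(P-V_a)}{\rho^b}\nonumber\\
&=\int_0^\tau\ud t\,\eta\cdot\big(g[\rho^b]\eta+2g[\rho^b]y-z[\rho^b]\big),
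\end{align}
where $z[\rho]=\av{G_{\bar a}X+\nabla X\cdot\nabla\phi}{\rho}$. When $\eta$ is scaled to zero, $\rho^b\to\rho$ in $L^2(\cH_+)$. Writing $g_t=g[\rho_t]$ and $z_t=z[\rho_t]$, we conclude that, for almost every $t$,
\begin{equation}
(b-a_t)\cdot(2g_ty_t-z_t)\ge0\qquad\text{for all }b\in K .
\end{equation}
Add this inequality at time $t$ with $b=a_s$ to the one at time $s$ with $b=a_t$. Since $c\le g\le C$ and $y$ is bounded,
\begin{equation}
|a_t-a_s|\le C\big(|\bar a_t-\bar a_s|+|g_t-g_s|+|z_t-z_s|\big). \label{eqn:lip}
\end{equation}

It remains to bound the variation of the right-hand side. By Eq.\ (\ref{eqn:speed}), the time derivatives of $\bar a$, $g$ and $\av{G_{\bar a}X}{\rho}$ are at most $C(|y|+\sqrt I)$. For the other part of $z$, let ${\bf u}=\nabla X_j$. With summation over repeated spatial indices,
\begin{equation}
\partial_t\av{{\bf u}\cdot\nabla\phi}{\rho}
=\av{2\partial_ku_l\,\partial_k\partial_l\phi+(G_au_l+u_k\partial_k\partial_lV_a)\partial_l\phi-{\bf u}\cdot\nabla(y\cdot Y(a))}{\rho}.
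\end{equation}
We integrate the first term by parts, so that only first derivatives of $\phi$ and $\rho$ remain. For some power $r$, this gives
\begin{equation}
|\partial_t\av{{\bf u}\cdot\nabla\phi}{\rho}|\le C|y|+C\|w^{-1}\nabla\phi\|\;\|q^r(\rho+|\nabla\rho|)\| .
\end{equation}
To justify the calculation, first multiply ${\bf u}$ by a smooth spatial cutoff. On its support, $\rho$ and $\phi$ are smooth in $x$ by interior parabolic regularity. The cutoff is removed by dominated convergence after the integration by parts.

Equations (\ref{eqn:energy}) and (\ref{eqn:fy}), used with a larger $\kappa$, give $\int_0^\tau\ud t\,\|q^r(\rho+|\nabla\rho|)\|^2\le C(1+\tau)$. We combine this with Eqs.\ (\ref{eqn:two}), (\ref{eqn:wmin}), (\ref{eqn:costate}) and (\ref{eqn:lip}) and the Schwarz inequality. The minimizer is then absolutely continuous on $(0,\tau)$, and
\begin{equation}
\int_0^\tau\ud t\,|\dot a_t|\le C\sqrt{(1+\tau)\Wm}\le C\epsilon .
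\end{equation}
The two end jumps and $\epsilon$ are each at most the diameter of $K$. The total length is therefore bounded by a constant $\ell_*$ which does not depend on $\tau$.

\end{document}
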